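\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}

\title{A Short Deterministic Construction of a Linear-Size\\ Logarithmic Stretch Path-Reporting Distance Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin and Pettie \cite{EP16} showed that, for every constant $\eps>0$, a weighted undirected $n$-vertex graph has a path-reporting distance oracle with size $O(n^{1+1/k})$, stretch $O(k)$ and query time $O(n^\eps)$. For $k=\log n$ the size is linear. Their proof rests on a data structure for the branching events of shortest paths, and on a probabilistic count of these events. In this paper we give a short proof that needs neither. It is deterministic, its bounds hold in the worst case and for all $k\ge1$, and the only result that it quotes is the existence of sparse spanners.

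Our main tool is a way to store shortest paths in one array. If the vertices are listed in order of first appearance, then a path that meets $c$ earlier paths consists of at most $2c+1$ intervals of the list.
\end{abstract}

\section{Introduction}

\subsection{Distance Oracles for General Graphs}

A \emph{path-reporting distance oracle} for a weighted undirected $n$-vertex graph $G$ is a data structure that answers a query $(u,v)$ with a $u$--$v$ path $\Pi$ in $G$. It has \emph{stretch} $\alpha$ if the length of $\Pi$ never exceeds $\alpha\cdot d_G(u,v)$. Its \emph{size} is the number of words that it occupies. It has \emph{query time} $\tau$ if it produces $\Pi$ in time $O(\tau+|\Pi|)$, where $|\Pi|$ is the number of edges of $\Pi$.

The oracle of Thorup and Zwick \cite{TZ05} reports paths of stretch $2k-1$ and has size $O(kn^{1+1/k})$, a bound that never drops below $n\log n$. Mendel and Naor \cite{MN07} reached size $O(n^{1+1/k})$ with stretch $O(k)$, but only for distance estimates. Elkin and Pettie \cite[Theorem 6.7]{EP16} were the first to obtain this size and stretch together with paths and sublinear query time. Their theorem covers the range $\frac{\log n}{\log\log n}\le k\le\log n$, and its query time is $O(n^\eps)$ for any constant $\eps>0$.

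We give a simpler proof of this theorem. For every $k\ge1$ and every constant $\eps>0$ we construct, deterministically, a path-reporting oracle with size $O(n^{1+1/k})$, stretch $O(k)$ and worst-case query time $O(n^\eps)$ (Theorem~\ref{thm:main}). As in \cite{EP16}, the stretch depends on $\eps$ through a factor of $(1/\eps)^{\log_{4/3}7}$.

\subsection{Storing the Paths between Landmarks}

We keep the outer scheme of \cite{EP16}. The graph is replaced by a sparse spanner. A query first explores a small neighborhood of $u$. If this does not reveal $v$, it tries sparser and sparser sets of \emph{landmarks}, until the landmarks nearest to $u$ and to $v$ are joined by a stored path. The difficulty is to fit the stored paths into $O(n)$ words, although their total number of edges may be much larger.

In \cite{EP16} a path is retraced one vertex at a time, with the help of a hash table of all \emph{branching events}, that is, places where two stored paths join or part. The landmarks are random. A case analysis confines each event to a ball around a landmark, and a moment computation bounds the expected number of quadruples of landmarks in such balls. The time of the initial exploration is bounded through the arboricity of the graph, or through a second sampling rule that depends on the degrees.

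We do without these steps. The paths are sorted by length, and each one is written as a list of array intervals. The cost of a path then depends only on the paths \emph{before} it that it meets. These are no longer than it is, so by the triangle inequality their endpoints lie near one of its endpoints. We choose the radius of the ball around a landmark so that the ball contains fewer than $q$ landmarks. Hence every path costs $O(q^2)$ words, and there is no expectation to compute. The same radii give the next set of landmarks greedily, and they limit the initial exploration to a fixed number of vertices, whose degrees do not matter.

\subsection{Related Work}

The closest work is \cite{EP16}. The exploration followed by a jump to a landmark goes back to Agarwal, Godfrey and Har-Peled \cite{AGH11}, and the hierarchy with exponent $4/3$ to Pettie \cite{P09}. Coppersmith and Elkin \cite{CE06} introduced the counting of intersections between consistent shortest paths. The observation that intersecting paths have their endpoints in a common ball is from \cite{P09,EP16}. Its simplest earlier form known to us is the half-bunch lemma of Elkin, Gitlitz and Neiman \cite{EGN19}. They use it to bound the expected size of a spanner built on a random hierarchy, and an oracle based on it still needs a structure for retracing the paths.

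The \emph{owner} of a vertex in Section~\ref{sec:intervals} is a particular choice of the home path of \cite{EP16}, and describing a sequence by pieces of earlier ones is the idea of Lempel--Ziv compression \cite{ZL77}. Lemma~\ref{lm:net} is the density net of Chan, Dinitz and Gupta \cite{CDG06}. Exploring a graph through sorted adjacency lists is due to Dantzig \cite{D60}, and a variant appears in \cite{EP16}. Our contribution is the interval representation, and its combination with density nets into a worst-case argument.

Later oracles answer queries much faster. Neiman and Shabat \cite{NS24} obtained linear size with polylogarithmic stretch. Elkin and Shabat \cite{ES23} obtained logarithmic stretch with size $O(n\log\log n)$, using hopsets and approximate distance preservers. Chechik and Zhang \cite{CZ24}, building on the oracle of Chechik \cite{C15}, obtained stretch $12k$, size $O(n^{1+1/k})$ and query time $O(\log\log k)$. Their theorem is stronger than the one proved here; our aim is the simplicity of the proof. Our preprocessing takes polynomial time, and we do not optimize it.

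\subsection{Structure of the Paper}

Section~\ref{sec:prel} fixes the conventions, and Section~\ref{sec:intervals} describes the interval representation. In Section~\ref{sec:sparse} we use it to build an oracle for sparse graphs. In Section~\ref{sec:spanner} we apply this oracle to a spanner and obtain the main theorem.

\section{Preliminaries}
\label{sec:prel}

Graphs are simple and undirected, with non-negative edge weights. We assume that they are connected and that $n\ge2$; otherwise each component gets its own oracle, and each vertex records its component. We write $d(x,y)$ for the distance between $x$ and $y$, and $d(x,A)=\min_{a\in A}d(x,a)$, with $d(x,\emptyset)=\infty$. A word holds a vertex, an index or a distance. As in \cite{EP16}, a reported path may visit a vertex more than once.

To break ties, number the edges $e_1,\ldots,e_m$ and add $\eta 2^j$ to the weight of $e_j$, for an infinitesimal $\eta>0$. Every two vertices $x,y$ are then joined by a unique shortest path $P(x,y)$, which is also shortest for the original weights. We call these paths \emph{canonical}, and use the perturbation for nothing else. A subpath of a canonical path is canonical. Therefore:
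\begin{equation}
\label{eq:consistent}
\text{two canonical paths that contain both $x$ and $y$ coincide between $x$ and $y$.}
\end{equation}

An \emph{$\alpha$-spanner} of $G$ is a spanning subgraph $H$ with $d_H(x,y)\le\alpha\cdot d_G(x,y)$ for all $x,y$.

\begin{theorem}[\cite{ADDJS93}]
\label{thm:spanner}
For every integer $k\ge1$, every weighted undirected $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, which can be computed deterministically in polynomial time.
\end{theorem}

\section{An Interval Representation of Shortest Paths}
\label{sec:intervals}

Let $P_1,\ldots,P_s$ be canonical paths, and suppose that each $P_j$ \emph{meets} (shares a vertex with) at most $c$ of the paths $P_1,\ldots,P_{j-1}$. The \emph{owner} of a vertex on these paths is the least $i$ such that $P_i$ contains it. We fill an array $X$ with the vertices of owner $1$ in their order along $P_1$, then with the vertices of owner $2$ in their order along $P_2$, and so on. The array has at most $n$ entries.

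Cut $P_j$ into \emph{runs}, which are maximal subpaths whose vertices have the same owner. Consider a run with owner $i$. Its two ends lie on $P_i$, so by \eqref{eq:consistent} it is a subpath of $P_i$. All its vertices have owner $i$, and so it is an interval of $X$, read forwards or backwards.

Next we count the runs of $P_j$. Consider an edge of $P_j$ whose ends have different owners, and let $i$ be the smaller of the two. Then $i<j$, and exactly one end of the edge lies on $P_i$. By \eqref{eq:consistent}, the vertices of $P_j$ that lie on $P_i$ are consecutive along $P_j$. So each earlier path that meets $P_j$ accounts for at most two such edges, and $P_j$ has at most $2c+1$ runs.

We store $X$, and for each path the positions in $X$ at which its runs start and end. A path is reported by copying its intervals. This proves the following lemma.

\begin{lemma}
\label{lm:intervals}
Let $P_1,\ldots,P_s$ be canonical paths, each of which meets at most $c$ earlier ones. They can be stored in $O(n+s(c+1))$ words so that, given $j$, the path $P_j$ is reported in $O(1+|P_j|)$ time.
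\end{lemma}

\section{An Oracle for Sparse Graphs}
\label{sec:sparse}

In this section $G=(V,E)$ has $n$ vertices and $m$ edges, and $t$ is a real parameter with $2\le t\le n$.

\subsection{The Construction}

Let $A\subseteq V$, and let $q\ge1$ be a real number. The \emph{radius} $r(a)$ of a vertex $a\in A$ is the least $\rho$ such that at least $q$ vertices of $A$ are within distance $\rho$ of $a$. If $|A|<q$, we set $r(a)=\infty$. In both cases,
\begin{equation}
\label{eq:few}
\text{fewer than $q$ vertices $x\in A$ satisfy $d(a,x)<r(a)$.}
\end{equation}

\begin{lemma}
\label{lm:net}
There is a set $A'\subseteq A$ with $|A'|\le|A|/q$ such that $d(a,A')\le2r(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
If $|A|<q$, take $A'=\emptyset$. Otherwise let $B(a)=\{x\in A: d(a,x)\le r(a)\}$. Scan $A$ in order of non-decreasing radius, and put $a$ into $A'$ if $B(a)$ is disjoint from the balls of all vertices chosen so far. The chosen balls are disjoint and have at least $q$ vertices each, so $|A'|\le|A|/q$. If $a$ is not chosen, then $B(a)$ intersects $B(a')$ for some $a'\in A'$ with $r(a')\le r(a)$, and so $d(a,a')\le2r(a)$.
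\end{proof}

Let $A_0=V$ and $q_0=t$. Given a non-empty set $A_i$ and a number $q_i$, write $r_i$ for the corresponding radii, and let $A_{i+1}$ be the set provided by Lemma~\ref{lm:net}. For $i\ge1$ we use
\[
q_i=(n/|A_i|)^{1/3}.
\]
The vertices of $A_i$ are the \emph{landmarks} of level $i$. The set $A_1$ is not empty, since $t\le n$. We have $n/|A_1|\ge t$, and $n/|A_{i+1}|\ge(n/|A_i|)^{4/3}$ for $i\ge1$. Hence there is a last non-empty set $A_h$. It satisfies $n\ge n/|A_h|\ge t^{(4/3)^{h-1}}$, that is,
\begin{equation}
\label{eq:levels}
(4/3)^{h-1}\le\log_t n.
\end{equation}
For $1\le i\le h$, a pair $(a,b)\in A_i\times A_i$ is \emph{close} at level $i$ if
\[
\tfrac32\, d(a,b)<\min\{r_i(a),r_i(b)\}.
\]
Since $A_{h+1}$ is empty, all radii at level $h$ are infinite, and so all pairs at that level are close.

The oracle stores $G$, with each adjacency list sorted by weight. For each level $1\le i\le h$ it also stores the following.
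\begin{enumerate}
\item A shortest-path forest rooted at $A_i$. Each vertex $x$ keeps its parent and its root $\ell_i(x)\in A_i$. The forest path from $x$ to $\ell_i(x)$ has length $d(x,A_i)$.
\item The paths $P(a,b)$ of all close pairs, taken in order of non-decreasing length and represented as in Lemma~\ref{lm:intervals}. Each $a\in A_i$ keeps a sorted list of the vertices $b$ for which $(a,b)$ is close, with the indices of the paths.
\end{enumerate}

\subsection{The Query Algorithm}

Given $(u,v)$, run Dijkstra's algorithm from $u$ until $\lceil t\rceil$ vertices are settled. If $v$ is one of them, return the shortest path that was found. Otherwise find the first level $i\ge1$ at which the landmarks $a=\ell_i(u)$ and $b=\ell_i(v)$ form a close pair. Return the forest path from $u$ to $a$, followed by $P(a,b)$ and by the forest path from $b$ to $v$.

The exploration takes $O(t^2)$ time, whatever the degrees are. Each settled vertex keeps a pointer to its lightest edge that leads to an unsettled vertex, and the next vertex to settle is found by examining these $O(t)$ edges. A pointer only moves forward, and only past edges to settled vertices, so it moves $O(t)$ times in total. (The settled vertices are marked in a scratch array, and unmarked afterwards.) Each level is then tested by one binary search. So the query takes $O(t^2+h\log n)$ time, plus time linear in the number of edges returned.

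\subsection{The Stretch Analysis}

Suppose that the exploration does not settle $v$. Write $D=d(u,v)$ and
\[
R_i=\max\{d(u,A_i),\,d(v,A_i)\}.
\]
At least $t$ vertices were settled, all within distance $D$ of $u$, so $r_0(u)\le D$. By Lemma~\ref{lm:net}, $d(u,A_1)\le2D$, and hence $R_1\le3D$.

At level $i$, the landmarks $a=\ell_i(u)$ and $b=\ell_i(v)$ satisfy $d(a,b)\le2R_i+D$. If they are not close, then some $w\in\{a,b\}$ has $r_i(w)\le\frac32(2R_i+D)$. By Lemma~\ref{lm:net}, $d(w,A_{i+1})\le6R_i+3D$. Both $u$ and $v$ are within distance $R_i+D$ of $w$. Thus $R_{i+1}\le7R_i+4D$, and so
\[
R_{i+1}+D\le7(R_i+D).
\]
It follows that $R_i+D\le4\cdot7^{i-1}D$ at the level $i\le h$ where the query stops. The returned path has length at most
\[
R_i+(2R_i+D)+R_i\le16\cdot7^{h-1}D.
\]

\subsection{The Size of the Oracle}

The graph takes $O(m)$ words, and each forest takes $O(n)$ words. It remains to bound the cost of the close pairs.

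\begin{lemma}
\label{lm:close}
At level $i$ there are at most $q_i|A_i|$ close pairs. In order of non-decreasing length, each of their paths meets at most $2q_i^2$ earlier ones.
\end{lemma}

\begin{proof}
If $(a,b)$ is close then $d(a,b)<r_i(a)$, so the first claim follows from \eqref{eq:few}. For the second, let $\delta=d(a,b)$, and suppose that an earlier path $P(x,y)$ meets $P(a,b)$ at a vertex $z$. Then $z$ is within distance $\delta/2$ of some $w\in\{a,b\}$. Also, both $x$ and $y$ are within distance $d(x,y)\le\delta$ of $z$. Hence
\[
\max\{d(w,x),\,d(w,y)\}\le\tfrac32\,\delta<r_i(w).
\]
By \eqref{eq:few}, each of the two choices of $w$ leaves at most $q_i^2$ possibilities for $(x,y)$.
\end{proof}

By Lemmas~\ref{lm:intervals} and~\ref{lm:close}, the paths and the lists of level $i$ take $O(n+q_i^3|A_i|)=O(n)$ words. Together with \eqref{eq:levels}, this gives the following theorem.

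\begin{theorem}
\label{thm:sparse}
Let $G$ be a connected weighted undirected graph with $n$ vertices and $m$ edges, and let $2\le t\le n$. For some $h\le1+\log_{4/3}\log_t n$, the graph $G$ has a path-reporting distance oracle with size $O(m+hn)$, stretch $16\cdot7^{h-1}$ and worst-case query time $O(t^2+h\log n)$.
\end{theorem}

If the length of the path is wanted before the path itself, it suffices to keep one distance with each forest entry and with each close pair.

\section{Spanner-Based Oracles}
\label{sec:spanner}

Let $G$ be any weighted undirected graph, let $k\ge1$ be an integer, and let $0<\eps\le1$. Take the $(2k-1)$-spanner $H$ of Theorem~\ref{thm:spanner}, and apply Theorem~\ref{thm:sparse} to $H$ with $t=\max\{2,n^{\eps/2}\}$. Then $\log_t n\le2/\eps$, so $h\le1+\log_{4/3}(2/\eps)$. The reported paths lie in $H$, and hence in $G$. The oracle has
\begin{align*}
\text{size}\quad & O\big(n^{1+1/k}+n\log(2/\eps)\big),\\
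\text{stretch}\quad & 16\,(2k-1)\,(2/\eps)^{\log_{4/3}7},\\
\text{query time}\quad & O\big(n^\eps+\log(2/\eps)\log n\big).
\end{align*}
For constant $\eps$ this is the theorem of Elkin and Pettie, with no restriction on $k$.

\begin{theorem}
\label{thm:main}
For every constant $\eps>0$ and every integer $k\ge1$, every weighted undirected $n$-vertex graph has a path-reporting distance oracle with size $O(n^{1+1/k})$, stretch $O(k)$ and worst-case query time $O(n^\eps)$. In particular, $k=\lceil\log n\rceil$ gives size $O(n)$ and stretch $O(\log n)$. The oracle can be built deterministically in polynomial time.
\end{theorem}

\medskip\noindent{\bf Remark:}
Theorem~\ref{thm:sparse} also yields the two other oracles announced in the abstract of \cite{EP16}. First, apply it to $G$ itself with $t=2$. The exploration now reads only the lightest edge at $u$, so the rest of $G$ need not be stored. The size is $O(n\log\log n)$ and the stretch is $O((\log n)^{\log_{4/3}7})$. With perfect hashing \cite{FKS84} in place of binary search, the query time is $O(\log\log n)$.

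Second, an unweighted graph has a spanning subgraph $H$ with $O(\beta n^{1+1/k})$ edges and $d_H\le2d_G+\beta$, where $\beta=k^{O(\log\log k)}$ \cite{EP04}. Using this $H$ above gives size $O(\beta n^{1+1/k})$, query time $O(n^\eps)$, and paths of length $O(d_G(u,v)+\beta)$.

\end{document}
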